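# A weak Kerr effect at a corner of a negative material: loss of the linear regime and a logarithmic spiral of solutions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider the quasistatic transmission problem between a negative material and a dielectric with a Kerr nonlinearity. When the interface has a corner and the contrast is critical, the linear problem has in general no solution of finite energy, and rounding the corner is unstable. We show that the Kerr term restores existence for every contrast and every Lipschitz interface, and that solutions remain compact under rounding. We then prove that the linear regime is lost: for a polygon at a critical contrast and a generic source, no regular branch of solutions is of the order of the source as the latter tends to zero. For a single corner with singular exponents $\pm i\mu$, we construct a family of solutions which winds around zero along a logarithmic spiral. We deduce that a source of amplitude $\varepsilon$ produces at least $(2\mu/\pi)\ln(1/\varepsilon)-C$ solutions, and that the weak field limits are exactly the lossless solutions of the linear problem. The limiting absorption solution is not one of them.

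## 1 Introduction

At optical frequencies, a metal is often modelled by a real negative permittivity. Metallic corners and tips are used to concentrate the electric field, and one of the reasons for doing so is to trigger nonlinear effects at low power. The mathematical theory of these corners has so far been linear.

Let $\sigma$ be the permittivity and $\kappa$ the ratio of its values on the two sides of the interface. For a smooth interface and $\kappa\ne-1$, the operator $-\mathrm{div}(\sigma\nabla\cdot)$ is Fredholm in $H^1_0$ [2]. At a corner, this fails for $\kappa$ in a *critical interval*, because of two singularities $r^{\pm i\mu}\Phi(\theta)$ of infinite energy [5, 10]. The same interval gives the essential spectrum of the Neumann–Poincaré operator [6, 22]. A vanishing dissipation selects a solution which carries only one of these singularities, the black-hole wave [3, 21]. Chesnel, Claeys and Nazarov [7] asked whether one could round the corner instead. They found that the solution then oscillates with the logarithm of the rounding radius and has no limit; see [8] for the eigenvalues. A nonlocal model, which also introduces a small length, is studied in [17].

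In the black-hole wave the field grows like $1/r$. Hence the linear constitutive law breaks down near the corner, however weak the source. This suggests a regularization which needs no additional length: keep the corner sharp and take into account the Kerr effect in the dielectric $\Omega_+$,
$$-\mathrm{div}\big((\sigma+\mathbb 1_{\Omega_+}|\nabla v|^2)\nabla v\big)=\varepsilon f .$$
Does this problem have solutions of finite energy, and which solution of the linear problem does it select as $\varepsilon\to0$? In physics, this type of model is used to describe optical bistability near a sharp resonance [1]. The mathematical works that we know treat nonlinearities of order zero, with a Fredholm principal part [18] or near an isolated eigenvalue [12]. They do not apply in the critical interval, where the linearization at zero is not Fredholm.

We obtain three results.

* Solutions of finite energy exist for every negative contrast, including $-1$, and every Lipschitz interface. When the corners are rounded, solutions converge, up to a subsequence, to solutions in the sharp geometry (Theorem 2.1).
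* For a polygon at a critical contrast and a generic source, there is no regular branch $\varepsilon\mapsto v_\varepsilon$ with $v_\varepsilon=O(\varepsilon)$ (Theorem 4.1). The criterion also covers convex conical tips in 3D.
* For a single corner, let $u^0$ be the limiting absorption solution. Every small solution is close to $\mathrm{Re}(zu^0)$ for a complex number $z$ with $\mathrm{Re}\,z=\varepsilon$. There are solutions along a whole spiral $z\sim\varrho\,e^{(i-1/\mu)t}$, $t\to+\infty$. The number of solutions grows at least like $(2\mu/\pi)\ln(1/\varepsilon)$ (Theorem 6.1).

Thus the instability of [7] is not removed by the nonlinearity. It passes from the radius of the corner to the intensity of the source.

We combine classical tools: the T-coercivity reflections of [2], a Pohozaev identity, Clark's minimax levels [9] defined with the Fadell–Rabinowitz index [13], and the differentiation of minimax levels with respect to a parameter, an idea of Struwe [24]. The new point is that, under a rank one perturbation, all the levels join into one curve which obeys an explicit differential equation. This yields the exact law without solving the nonlinear problem near the vertex. The source-free states that we find bifurcate from the essential spectrum (see [25] for this subject), and their accumulation resembles the Efimov effect [23].

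The paper is organized as follows. Section 2 presents the problem and proves existence. Section 3 gathers what we need about the linear problem. Section 4 shows that there is no linear response. In Section 5 we describe all small solutions in the case of a single corner. In Section 6 we construct the spiral and count the solutions.

## 2 Description of the problem

### 2.1 The problem under study

Let $\Omega\subset\mathbb R^d$, $d=2$ or $3$, be a smooth bounded domain. An interface $\Sigma$ divides it into two Lipschitz domains $\Omega_\pm$, one of which has its closure in $\Omega$. We take $\sigma=\sigma_\pm$ in $\Omega_\pm$, with constants $\sigma_+>0>\sigma_-$, and we set $\kappa=\sigma_-/\sigma_+$. We write $(\cdot,\cdot)_\omega$ and $\|\cdot\|_\omega$ for the inner product and the norm of $L^2(\omega)$, and we omit the index when $\omega=\Omega$. Functions are complex valued unless stated otherwise.

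Set $X=\{v\in H^1_0(\Omega)\mid\nabla v\in L^4(\Omega_+)\}$. Given a real $f\in L^2(\Omega)$ and $\varepsilon\in\mathbb R$, the problem is to find $v\in X$ such that
$$(\sigma\nabla v,\nabla w)+(|\nabla v|^2\nabla v,\nabla w)_{\Omega_+}=\varepsilon(f,w),\qquad\forall w\in X. \tag{1}$$
A Kerr coefficient $\chi>0$ is reduced to $1$ by multiplying $v$ and $\varepsilon$ by $\sqrt\chi$. So $\varepsilon\to0$ describes both a weak source and a vanishing nonlinearity. Define
$$N(v)=\int_{\Omega_+}|\nabla v|^4,\qquad m(v)=\int_\Omega fv,\qquad E(v)=\tfrac12(\sigma\nabla v,\nabla v)+\tfrac14N(v).$$
Solutions are the critical points of $E-\varepsilon\,\mathrm{Re}\,m$. Taking $w=v$ in (1) shows that $m(v)$ is real when $\varepsilon\neq0$. When $\varepsilon=0$, we multiply $v$ by a phase to make it so. The same choice of $w$ gives
$$E(v)=\tfrac12\varepsilon m(v)-\tfrac14N(v). \tag{2}$$
We shall use the elementary inequalities
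$$\mathrm{Re}\,(|p|^2p-|q|^2q)\cdot\overline{(p-q)}\ \ge\ \tfrac12(|p|^2+|q|^2)|p-q|^2\ \ge\ \tfrac14|p-q|^4,\qquad p,q\in\mathbb C^d. \tag{3}$$

### 2.2 Existence of solutions and rounding

Introduce
$$Z=\{w\in H_0^1(\Omega)\mid\nabla w=0\text{ in }\Omega_+\},\qquad Y=\{y\in X\mid(\nabla y,\nabla w)=0\ \ \forall w\in Z\}.$$
Then $X=Y\oplus Z$, and $E(y+w)=E(y)+E(w)$. Let $w_f\in Z$ be the real function such that $\sigma_-(\nabla w_f,\nabla w)=(f,w)$ for all $w\in Z$. The solutions of (1) are the functions
$$v=y+\varepsilon w_f,\qquad y\text{ a critical point of }E-\varepsilon\,\mathrm{Re}\,m\text{ on }Y. \tag{4}$$

**Lemma 2.1.** *On $Y$, $N^{1/4}$ is equivalent to the norm of $X$, and the map $y\mapsto\nabla y$ is compact from $Y$ to $L^2(\Omega_-)$. If $(y_k)$ is bounded in $Y$ and $E'(y_k)$ converges in $Y^*$, then $(y_k)$ has a convergent subsequence.*

**Proof:** Among the elements of $X$ with the same gradient in $\Omega_+$, the function $y\in Y$ has the least energy in $\Omega_-$. Let $\bar y$ be $0$ if $\Omega_+$ touches $\partial\Omega$, and the mean of $y$ on $\Omega_+$ otherwise. Extend $y-\bar y$ from $\Omega_+$ by an operator bounded on $L^2$ and on $W^{1,4}$. Cut it off outside the $\rho$-neighbourhood of $\Omega_+$. Hölder's inequality in the layer of width $\rho$ gives
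$$\|\nabla y\|_{\Omega_-}\le C\rho^{1/4}N(y)^{1/4}+C_\rho\|y-\bar y\|_{\Omega_+}.$$
The first two claims follow from the Poincaré inequality and Rellich's theorem. For the third, assume that $y_k\rightharpoonup y$. Then $(E'(y_k)-E'(y))(y_k-y)\to0$, and the contribution of $\Omega_-$ tends to zero. By (3), $N(y_k-y)\to0$. $\square$

We call *rounding* a family of Lipschitz partitions $\Omega_\pm^\delta=\Psi_\delta(\Omega_\pm)$, where the maps $\Psi_\delta:\Omega\to\Omega$ are uniformly bi-Lipschitz and equal to the identity outside sets whose measure tends to zero with $\delta$. This includes the self-similar rounding of a corner.

**Theorem 2.1.** *Let $\kappa<0$ be arbitrary.*

*i) Problem (1) has a real solution for every $\varepsilon$. The set of all solutions with $|\varepsilon|\le1$ is compact in $X$.*

*ii) Fix $\varepsilon$ and a rounding, and let $v^\delta$ be any solution in the rounded geometry. Every sequence $\delta\to0$ has a subsequence along which $v^\delta$ converges in $H_0^1(\Omega)$ to a solution of (1).*

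**Proof:** i) By Lemma 2.1, $E\ge N/4-CN^{1/2}$ on $Y$, and $E$ is weakly lower semicontinuous there. So $E-\varepsilon m$ has a minimum on the real elements of $Y$, and we use (4). Every critical point satisfies $N\le CN^{1/2}+C|\varepsilon|N^{1/4}$. Compactness then follows from Lemma 2.1.

ii) The function $\tilde v=v^\delta\circ\Psi_\delta$ solves (1) with $\nabla$ replaced by $(D\Psi_\delta)^{-T}\nabla$, with the weight $|\det D\Psi_\delta|$, and with a source which tends to $f$ in $L^2$. Write $\tilde v=y+w\in Y\oplus Z$. Testing with $w$ gives $\|\nabla w\|\le C(N(y)^{1/4}+|\varepsilon|)$. Testing with $\tilde v$ then shows that $\tilde v$ is bounded in $X$.

Extract $\tilde v\rightharpoonup v$ and write $\tilde v-v=y'+w'\in Y\oplus Z$. By Lemma 2.1, $\|\nabla y'\|_{\Omega_-}\to0$. Subtract from the equation its left hand side evaluated at $v$. The coefficients are bounded and converge in measure, so the resulting right hand side converges in $X^*$. Testing with $w'$ gives $\nabla w'\to0$. Testing with $\tilde v-v$ and using (3) gives $\tilde v\to v$ in $X$. Hence $v$ solves (1). Finally, $v^\delta$ and $\tilde v$ differ only on a set on which their energies tend to zero. $\square$

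## 3 The linear limit problem

In this section $d=2$ and $\kappa\ne-1$. We assume that $\Sigma$ is a *polygon*: it is smooth except at vertices $O_1,\dots,O_M$, near each of which it consists of two segments forming a corner. We denote by $r$ the distance to the nearest vertex, and by $(r,\theta)$ the polar coordinates near a vertex.

### 3.1 Singularities at a corner

Let $\omega_\pm$ be the apertures of $\Omega_\pm$ at a vertex. Set
$$\alpha=\min(\omega_+,\omega_-),\qquad\beta=\pi-\alpha,\qquad b=\frac{\sigma_+-\sigma_-}{\sigma_++\sigma_-}.$$
Separation of variables shows that the singular exponents, counted with multiplicity, are the zeros of $\sin^2\pi\lambda-b^2\sin^2\beta\lambda$. The critical interval of the vertex is
$$\Big(-\frac{2\pi-\alpha}{\alpha},\,-\frac{\alpha}{2\pi-\alpha}\Big).$$
Its elements other than $-1$ are characterized by $|b|\beta>\pi$.

If $\kappa$ is not an endpoint of this interval, $\lambda=0$ is a double zero, with singular functions $1$ and $\ln r$. Other purely imaginary zeros exist only when $\kappa$ is in the interval. They are the simple zeros $\pm i\mu$, where $\mu>0$ is defined by
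$$\sinh(\pi\mu)=|b|\sinh(\beta\mu). \tag{5}$$
Their singular functions are $r^{\pm i\mu}\Phi(\theta)$, where $\Phi$ is real, periodic, and solves $(\sigma\Phi')'=\mu^2\sigma\Phi$. In particular,
$$\int_0^{2\pi}\sigma\Phi=0,\qquad\int_0^{2\pi}\sigma\Phi'^2=-\mu^2\int_0^{2\pi}\sigma\Phi^2. \tag{6}$$

**Lemma 3.1.** *Assume that $-1<\kappa<-\alpha/(2\pi-\alpha)$. Then no exponent satisfies $0<|\mathrm{Re}\,\lambda|<1$, and $\int_0^{2\pi}\sigma\Phi^2>0$.*

**Proof:** Here $b>\pi/\beta$. By symmetry, let $\lambda=x+iy$ with $0<x<1$, $y\ge0$ and $\sin\pi\lambda=\pm b\sin\beta\lambda$. The real parts force the sign $+$. The case $y=0$ is excluded because $\sin\pi x/\sin\beta x<\pi/\beta$. For $y>0$, dividing imaginary parts by real parts gives
$$\cot(\pi x)\tanh(\pi y)=\cot(\beta x)\tanh(\beta y).$$
But the left hand side is the smaller one. For $x\le1/2$, this holds because $t\cot t$ and $t^{-1}\tanh t$ decrease. For $x>1/2$, it holds because $\cot\pi x<\min(0,\cot\beta x)$ and $\tanh\pi y>\tanh\beta y$.

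Next, let $\Phi_k$ solve $\Phi_k''=k^2\Phi_k$ in both sectors. We give it the values $(1,-1)$ on the two rays if $\omega_-<\pi$, and $(1,1)$ otherwise. A direct computation shows that $e(k)=\int\sigma(\Phi_k'^2+k^2\Phi_k^2)$ is the product of $\sinh\pi k-b\sinh\beta k$ and a smooth positive function. So $\Phi$ is a multiple of $\Phi_\mu$, and $e'(\mu)>0$. Since $\partial_k\Phi_k$ vanishes on the rays, $e'(k)=2k\int\sigma\Phi_k^2$. $\square$

### 3.2 Solutions of infinite energy

Let $V_\gamma$ be the completion of $\mathscr C_0^\infty(\Omega\setminus\{O_1,\dots,O_M\})$ for the norm $\|r^\gamma\nabla u\|+\|r^{\gamma-1}u\|$. Let $A_\gamma:V_\gamma\to V_{-\gamma}^*$ be the operator $-\mathrm{div}(\sigma\nabla\cdot)$.

For $\kappa\neq-1$ the transmission problem is elliptic. The usual local piecewise $H^2$ estimates hold away from the vertices, and Kondratiev's theory applies [16, 19]; see [3, 5, 10] for the sign-changing case. We use it in the following form. Suppose that $\gamma>0$ and that no exponent has real part $\pm\gamma$. Let $\mathcal S_\gamma$ be a basis of the singular functions with $|\mathrm{Re}\,\lambda|<\gamma$, cut off near their vertex. Then:

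* $A_\gamma$ and $A_{-\gamma}$ are Fredholm and mutually adjoint, and $\mathrm{ind}\,A_\gamma=\frac12\#\mathcal S_\gamma$;
* if $u\in V_\gamma$ and $A_\gamma u\in V_\gamma^*$, then $u\in\mathrm{span}\,\mathcal S_\gamma\oplus V_{-\gamma}$, and its components are bounded by $C(\|u\|_{V_\gamma}+\|A_\gamma u\|_{V_\gamma^*})$.

We denote by $L^{2,\infty}$ the weak $L^2$ space, which contains $1/r$.

**Proposition 3.1.** *Assume that $\kappa\ne-1$ belongs to the critical interval of at least one vertex, and is an endpoint for none. Then there is a real $\zeta\ne0$ such that*
$$\zeta\in W_0^{1,1}(\Omega),\qquad\nabla\zeta\in L^{2,\infty}(\Omega),\qquad\mathrm{div}(\sigma\nabla\zeta)=0\ \text{ in }\mathscr D'(\Omega). \tag{7}$$

**Proof:** For small $\gamma>0$ we have $\#\mathcal S_\gamma\ge2M+2$, so $\dim\mathrm{Ker}\,A_\gamma\ge M+1$. Hence some nonzero element of the kernel contains no term $\ln r$, and we may take it real. Near each vertex, it is a combination of $1$ and $r^{\pm i\mu}\Phi$, plus an $H^1$ function. So its gradient is in $L^{2,\infty}$. By (6), its flux through small circles around the vertices vanishes. Therefore the equation holds in all of $\Omega$. $\square$

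### 3.3 The case of a single corner

In this paragraph and in Sections 5 and 6, there is one vertex $O$, and
$$-1<\kappa<-\frac{\alpha}{2\pi-\alpha}. \tag{8}$$
We assume that $f$ vanishes near $O$. After a dilation, the disk $\mathrm D(O,2)$ is contained in $\Omega$, the interface consists of two segments in this disk, and $f=0$ there. We fix a smooth radial function $\psi$, with $0\le\psi\le 1$, equal to $1$ for $r\le1/2$ and to $0$ for $r\ge1$. We normalize $\Phi$ by $\mu\int\sigma\Phi^2=1$.

**Remark 3.1.** Either of the two phases may be the inclusion. Multiplying (1) by $-1$, we therefore also cover the other half of the critical interval when the nonlinear medium is the metal and its Kerr coefficient is negative.

**Assumption 1.** *The equation $\mathrm{div}(\sigma\nabla u)=0$ has no nonzero solution in $H_0^1(\Omega)$.*

This excludes at most countably many contrasts, because solutions for distinct contrasts are orthogonal in $H^1_0(\Omega)$.

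Take $\gamma=3/4$. Then $L^2(\Omega)\subset V_\gamma^*$. By Lemma 3.1, every $u\in V_\gamma$ with $A_\gamma u\in L^2(\Omega)$ can be written
$$u=\psi\big(c_0+c_1\ln r+(c_+r^{i\mu}+c_-r^{-i\mu})\Phi\big)+\tilde u,\qquad\tilde u\in V_{-\gamma}.$$
For two such functions with $c_1=c_1'=0$, Green's formula outside a small disk and (6) give
$$(A_\gamma u,u')-(u,A_\gamma u')=2i\,\big(c_+\overline{c'_+}-c_-\overline{c'_-}\big). \tag{9}$$

**Proposition 3.2.** *For each $g\in L^2(\Omega)$, the equation $A_\gamma u=g$ has a unique solution with $c_1=c_-=0$. It satisfies $|c_0|+|c_+|+\|\nabla\tilde u\|_{L^4(\Omega)}\le C\|g\|$.*

**Proof:** By Assumption 1, $A_{-\gamma}$ is injective. So $A_\gamma$ is onto, with a kernel of dimension $2$. If an element of the kernel has $c_1=c_-=0$, then $c_+=0$ by (9). It then belongs to $H_0^1(\Omega)$ and vanishes. Thus $(c_1,c_-)$ are coordinates on the kernel. This gives existence, uniqueness, and the bounds on $c_0$, $c_+$ and $\|\tilde u\|_{V_{-\gamma}}$.

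The local $H^2$ estimate, rescaled to the annulus $\{\ell<r<2\ell\}$, bounds the $L^4$ norm of $\nabla\tilde u$ there by $C(\ell^{\gamma-1/2}+\ell^{1/2})\|g\|$. We sum over dyadic $\ell$. $\square$

Let $u^0$ be this solution for $g=f$. It satisfies the radiation condition associated with limiting absorption [3, 21].

**Assumption 2.** *The source excites the singularity, that is, $c_+(u^0)\ne0$.*

We multiply $f$ by a constant so that $|c_+(u^0)|=1$. Then (9) gives $\mathrm{Im}\,m(u^0)=-1$. Set $R_0=\mathrm{Re}\,m(u^0)$ and, for $z\in\mathbb C$,
$$u_z=\mathrm{Re}(zu^0).\qquad\text{Then}\quad A_\gamma u_z=(\mathrm{Re}\,z)f,\qquad m(u_z)=R_0\,\mathrm{Re}\,z+\mathrm{Im}\,z. \tag{10}$$
The function $\zeta=\mathrm{Im}\,u^0$ satisfies (7), and $m(\zeta)=-1$.

## 4 Absence of linear response

We return to the general setting of Section 2. By a *branch* we mean a map $\varepsilon\mapsto v_\varepsilon\in X$, defined on an interval $(0,\varepsilon_0)$, such that $v_\varepsilon$ solves (1). We require it to be locally Hölder continuous with some exponent larger than $1/3$. Nothing is required of the Hölder constants as $\varepsilon\to0$.

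**Theorem 4.1.** *Assume that $d=2$, or that $\Omega_-$ is convex. Assume that there is a real $\zeta$ satisfying (7) and $m(\zeta)\ne0$. Then no branch satisfies $\|v_\varepsilon\|=O(\varepsilon)$ as $\varepsilon\to0$.*

*In particular, this holds for every polygon and every contrast as in Proposition 3.1, and for all $f$ outside a closed hyperplane of $L^2(\Omega)$.*

**Proof:** *Step 1: every solution with $N=N(v)$ small enough satisfies*
$$\varepsilon^2\le CN. \tag{11}$$
The Dirichlet problem for the Laplacian in $\Omega_-$ is well posed in $W^{1,4}$. This is [15, Th. 0.5] for planar Lipschitz domains, and [14] for convex domains. Together with (4) and Lemma 2.1, it gives
$$\|\nabla v\|_{L^4(\Omega)}\le C(N^{1/4}+|\varepsilon|).$$
Since $\nabla\zeta\in L^{4/3}$, it follows from (7) that $(\sigma\nabla v,\nabla\zeta)=0$.

We use the Lipschitz truncation [11, Th. 2.3]. For $\lambda>0$, it provides $\zeta_\lambda\in W_0^{1,\infty}(\Omega)$ with $|\nabla\zeta_\lambda|\le C\lambda$, and $\zeta_\lambda=\zeta$ wherever the maximal functions of $\zeta$ and $\nabla\zeta$ are at most $\lambda$. The exceptional set has measure $O(\lambda^{-2})$. Hence
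$$\|\nabla(\zeta-\zeta_\lambda)\|_{L^{4/3}}\le C\lambda^{-1/2},\qquad\|\nabla\zeta_\lambda\|_{L^4}\le C\lambda^{1/2}.$$
In particular $m(\zeta_\lambda)\to m(\zeta)$ as $\lambda\to\infty$. Taking $w=\zeta_\lambda$ in (1), we get
$$|\varepsilon\,m(\zeta_\lambda)|\le C\lambda^{-1/2}(N^{1/4}+|\varepsilon|)+C\lambda^{1/2}N^{3/4}.$$
The choice $\lambda=N^{-1/2}$, or $\lambda\to\infty$ if $N=0$, gives (11).

*Step 2: an identity along branches.* Let $J(\varepsilon)=E(v_\varepsilon)-\varepsilon m(v_\varepsilon)$. For two solutions $v_1,v_2$ with amplitudes $\varepsilon_1,\varepsilon_2$, expanding the polynomial $E$ gives
$$J_1-J_2=-\tfrac12(\varepsilon_1-\varepsilon_2)(m_1+m_2)-\tfrac14\int_{\Omega_+}\big(|\nabla v_1|^2-|\nabla v_2|^2\big)\,|\nabla(v_1-v_2)|^2.$$
The integral is $O(\|v_1-v_2\|_X^3)$, which is $o(|\varepsilon_1-\varepsilon_2|)$ on a branch. So $J$ is of class $\mathscr C^1$. Using (2), we find
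$$J'=-m,\qquad J=-\tfrac12\varepsilon m-\tfrac14N,\qquad\Big(\frac J{\varepsilon^2}\Big)'=\frac N{2\varepsilon^3}. \tag{12}$$

*Step 3.* Suppose that $\|v_\varepsilon\|=O(\varepsilon)$. By Theorem 2.1 i), $v_\varepsilon\to0$ in $X$, so $J(0^+)=0$. As $J'=O(\varepsilon)$, the function $J/\varepsilon^2$ is bounded. But (11) and (12) give $(J/\varepsilon^2)'\ge c/\varepsilon$ with $c>0$. This is a contradiction. $\square$

**Remark 4.1.** In 3D, the black-hole waves at a conical tip have the form $r^{-1/2+i\eta}\Phi$ [4], and their gradient belongs to $L^{2,\infty}$. When such waves exist and carry no logarithm, the index argument of Proposition 3.1 provides $\zeta$. The theorem then applies to convex metallic particles with such a tip.

## 5 Asymptotic description of the small solutions

From now on we work in the setting of §3.3, under (8) and Assumptions 1 and 2. To a solution $v$ of (1) we attach the number
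$$z=\varepsilon+i\,(m(v)-R_0\varepsilon). \tag{13}$$
By (10), $u_z$ solves the linear problem with the same source, and $m(u_z)=m(v)$. Our goal is to compare $v$ with $u_z$, and $N(v)$ with $|z|^2$.

### 5.1 A Pohozaev identity

We first adapt the T-coercivity construction of [2]. The corner is hidden in a remainder term.

**Lemma 5.1.** *There is a bounded operator $T$ on $L^2(\Omega)$, with $Tw=w$ in $\Omega_+$, which commutes with multiplication by radial functions that are constant for $r\ge1$. If $w\in X$ and $w/r\in L^2(\Omega)$, then $Tw\in X$ and*
$$\|\nabla Tw\|\le C(\|\nabla w\|+\|w/r\|),\qquad\mathrm{Re}\,(\sigma\nabla w,\nabla Tw)\ge c\|\nabla w\|^2-C\|w/r\|^2.$$

**Proof:** Take $\rho>0$ small, and let $U=\{\mathrm{dist}(\cdot,\Sigma)<\rho\min(r,1)\}$. The reflection $S$ across $\Sigma$ along the normals is well defined on $U$. Its differential is within $O(\rho)$ of an isometry, and it preserves $r$ for $r\le3/2$. Choose $\vartheta$ supported in $U$, with $0\le\vartheta\le1$, $\vartheta=1$ on $\Sigma$ and $|\nabla\vartheta|\le C_\rho/r$. In $\Omega_-$, set $Tw=-w+2\vartheta\,(w\circ S)$.

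With $a_\pm=\|\nabla w\|_{\Omega_\pm}$, we have $\|\nabla(\vartheta\,w\circ S)\|_{\Omega_-}\le(1+C\rho)a_++C_\rho\|w/r\|$. Therefore
$$\mathrm{Re}\,(\sigma\nabla w,\nabla Tw)\ge\sigma_+a_+^2+|\sigma_-|a_-^2-2|\sigma_-|a_-\big((1+C\rho)a_++C_\rho\|w/r\|\big).$$
Since $|\kappa|<1$, we can choose $\rho$ such that $|\sigma_-|(1+C\rho)^2<\sigma_+$. This gives the claim. $\square$

Define the quadratic form
$$P(v)=\int_\Omega\sigma\,r\psi'(r)\,\big(r^{-2}|\partial_\theta v|^2-|\partial_rv|^2\big).$$
It only involves the annulus $\{1/2<r<1\}$.

**Lemma 5.2.** *Every solution of (1) satisfies*
$$\Big|\int_{\Omega_+}\psi|\nabla v|^4-P(v)\Big|\le C\int_{\Omega_+\cap\{1/2<r<1\}}|\nabla v|^4 .$$
*Moreover, $P(u_z)=\mu|z|^2$ for all $z\in\mathbb C$.*

**Proof:** Let $\Theta_t$ be the flow of the field $\psi(r)x$, with origin at $O$. It preserves $\Omega_\pm$ and is the identity on the support of $f$. Put $v_t=v\circ\Theta_t$. A change of variables shows that $t\mapsto E(v_t)$ is smooth, and that its derivative at $0$ equals
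$$\tfrac12\int_{\Omega_+}\psi|\nabla v|^4-\tfrac12P(v)+\int_{\Omega_+}r\psi'\,|\nabla v|^2\big(|\partial_rv|^2-\tfrac14|\nabla v|^2\big).$$
We have to show that this derivative vanishes. Set $w=v_t-v$ and
$$D^2=\|\nabla w\|^2+\int_{\Omega_+}(|\nabla v|^2+|\nabla v_t|^2)|\nabla w|^2.$$
In this argument the constants may depend on $v$. Integrating along the flow gives $\|w/r\|\le C|t|$.

The function $v_t$ solves (1) with the same source, and with coefficients changed by $O(t)$ in $L^\infty$. Hence
$$|(E'(v_t)-E'(v))(Tw)|\le C|t|\Big(\|\nabla Tw\|+\int_{\Omega_+}|\nabla v_t|^3|\nabla w|\Big)\le C|t|(D+|t|).$$
By Lemma 5.1 and (3), the left hand side is at least $cD^2-Ct^2$. So $D=O(t)$. Since $E'(v)w=\varepsilon\,\mathrm{Re}(f,w)=0$, Taylor's formula gives $E(v_t)-E(v)=O(D^2)=O(t^2)$. This proves the first claim.

The function $u_z$ is piecewise $H^2$ away from $O$. Differentiating and integrating by parts in $\theta$, we see that
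$$H=\int_0^{2\pi}\sigma\big(|r\partial_ru_z|^2-|\partial_\theta u_z|^2\big)\,d\theta$$
does not depend on $r\in(0,2)$. Therefore $P(u_z)=-H\int\psi'\,dr=H$.

To compute $H$, average it over $\ell<r<2\ell$ and let $\ell\to0$. The $H^1$ part of $u_z$ does not contribute. There remains $\mathrm{Re}(zc_+r^{i\mu})\Phi$, for which (6) gives $H=\mu^2|z|^2\int\sigma\Phi^2=\mu|z|^2$. $\square$

### 5.2 Error estimate

**Proposition 5.1.** *There is $N_0>0$ such that every solution of (1) with $N=N(v)\le N_0$ satisfies $|z|\le CN^{1/2}$ and*
$$\|v-u_z\|+\|\nabla(v-u_z)\|_{\{r>1/2\}}\le C|z|^{3/2},\qquad\big|N-\mu|z|^2\big|\le C|z|^{5/2}. \tag{14}$$

**Proof:** Set $w=v-u_z$.

*Step 1: duality.* Let $g\in L^2(\Omega)$ be real and orthogonal to $\zeta=\mathrm{Im}\,u^0$. Let $\varphi$ be the solution given by Proposition 3.2. Applying (9) to $\varphi$ and $\zeta$ gives $c_+(\varphi)=0$. So $\varphi$ belongs to $X$, is real by uniqueness, and satisfies $\|\nabla\varphi\|_{L^4}\le C\|g\|$.

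By (9) again, $(u_z,g)=\varepsilon(f,\varphi)$. Testing (1) with $\varphi$, we obtain
$$|(w,g)|=|(|\nabla v|^2\nabla v,\nabla\varphi)_{\Omega_+}|\le CN^{3/4}\|g\|.$$
Thus $w$ is within $CN^{3/4}$ of a multiple of $\zeta$. Since $m(w)=0$ and $m(\zeta)=-1$, this yields
$$\|w\|\le CN^{3/4}. \tag{15}$$

In $L^2(\Omega_+)$, the distance from $v$ to the constants is at most $CN^{1/4}$. The distance from $u_z$ to the constants is at least $c|z|$, because $u_z$ has infinite energy in $\Omega_+$ for $z\ne0$. So $|z|\le CN^{1/4}$, and the number $B=N^{1/2}+|z|$ is small when $N_0$ is small.

*Step 2: estimate away from the corner.* Let $\xi$ be a smooth radial function, with $0\le\xi\le1$, equal to $0$ for $r\le1/4$ and to $1$ for $r\ge1/2$. Put $W=\xi w\in X$. Test the equations for $v$ and $u_z$ with $\xi TW=\xi^2Tw$ and subtract:
$$(\sigma\nabla w,\nabla(\xi TW))+(|\nabla v|^2\nabla v,\nabla(\xi^2w))_{\Omega_+}=0.$$
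The first term equals
$$(\sigma\nabla W,\nabla TW)-(\sigma w\nabla\xi,\nabla TW)+(\sigma(\nabla W-w\nabla\xi),Tw\,\nabla\xi).$$
By Lemma 5.1, its real part is at least $c\|\nabla W\|^2-C\|w\|^2$.

In the second term, $\nabla(\xi^2w)=\xi^2\nabla v-\xi^2\nabla u_z+2W\nabla\xi$. By the inequalities of Young and Hölder, its real part is at least
$$\tfrac12\int_{\Omega_+}\xi^2|\nabla v|^4-C|z|^4-CN^{3/4}\|W\|_{L^4}.$$
As $\|W\|_{L^4}\le C\|\nabla W\|$, we deduce from (15) that
$$\|\nabla W\|^2+\int_{\Omega_+}\xi^2|\nabla v|^4\le C(N^{3/2}+|z|^4)\le CB^3. \tag{16}$$

*Step 3.* By (16), $N=\int_{\Omega_+}\psi|\nabla v|^4+O(B^3)$ and $P(v)=P(u_z)+O(B^{5/2})$. Lemma 5.2 and (16) then give
$$N=\mu|z|^2+O(B^{5/2}).$$
Since $B$ is small, the three numbers $B$, $|z|$ and $N^{1/2}$ are comparable. Now (14) follows from (15) and (16). $\square$

## 6 Construction of the solutions

In this section $Y$ consists of real functions. For $y\in Y$ and $v=y+\varepsilon w_f$, formula (13) becomes
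$$z=\varepsilon+i\,(m(y)-R\varepsilon),\qquad R=R_0-m(w_f). \tag{17}$$
The form $m$ does not vanish identically on $Y$. Otherwise $\varepsilon w_f$ would be a solution with $N=0$ and $z\ne0$. We fix $e\in Y$ with $m(e)=1$.

### 6.1 Minimax levels

**Lemma 6.1.** *The form $(\sigma\nabla y,\nabla y)$ is negative definite on subspaces of $Y$ of arbitrarily large dimension.*

**Proof:** Choose a contrast $\hat\kappa>\kappa$ which still satisfies (8), with the same $\sigma_+$. Let $\hat\sigma,\hat\mu,\hat\Phi$ be the corresponding objects. For $h$ in a finite dimensional space of real functions of $\mathscr C_0^\infty(-\infty,0)$, and for large $L$, set
$$a(t)=h(t/L)\cos(\hat\mu t),\qquad v=a(\ln r)\hat\Phi(\theta).$$
With $\|a\|_2$ the norm of $L^2(\mathbb R)$, we have $\|a''+\hat\mu^2a\|_2\le CL^{-1}\|a\|_2$. Also, $\|\nabla v\|$ and $\|\nabla v\|_{\Omega_-}$ are comparable to $\|a\|_2$. For real $\varphi\in H_0^1(\Omega)$,
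$$(\hat\sigma\nabla v,\nabla\varphi)=-\iint(a''+\hat\mu^2a)\,\hat\sigma\hat\Phi\,\varphi\;dt\,d\theta,\qquad t=\ln r.$$
By (6), we may subtract from $\varphi$ its angular mean. So this quantity is bounded by $CL^{-1}\|a\|_2\|\nabla\varphi\|$.

Write $v=y+w$ with $y\in Y$ and $w\in Z$. The choice $\varphi=w$ gives $\|\nabla w\|\le CL^{-1}\|a\|_2$. The choice $\varphi=v$ then gives
$$(\sigma\nabla y,\nabla y)=(\hat\sigma\nabla v,\nabla v)-(\hat\sigma_--\sigma_-)\|\nabla v\|_{\Omega_-}^2+|\sigma_-|\,\|\nabla w\|^2\le-(c-CL^{-1})\|a\|_2^2.\qquad\square$$

Let $\mathrm i(A)$ be the $\mathbb Z_2$-cohomological index of a compact symmetric set $A\subset Y\setminus\{0\}$; see [13] and [20, Prop. 2.12]. It has the following properties:

* it is finite, subadditive, and does not decrease under odd continuous maps;
* it equals $n$ on the sphere of an $n$-dimensional space;
* every $A$ has a closed symmetric neighbourhood with the same index;
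* the suspension of a nonempty $A$ has index $\mathrm i(A)+1$.

For an even functional $F$ on $Y$ with $F(0)=0$, set
$$c_n[F]=\inf_{\mathrm i(A)\ge n}\ \max_AF.$$
All the functionals below are of class $\mathscr C^1$ and coercive, and they satisfy the Palais–Smale condition by Lemma 2.1. Hence every negative $c_n[F]$ is a critical value, and $c_n[F]\to0$ if all these levels are negative [9, 20].

We apply this to the rank one perturbations
$$E_s=E-\tfrac s2\,m^2,\qquad c_n(s)=c_n[E_s],\qquad s\in\mathbb R.$$
Let $\hat c_n$ be the level obtained for $E$ by using only sets $A\subset\mathrm{Ker}\,m$. Lemma 6.1, applied to small spheres of $\mathrm{Ker}\,m$, shows that $c_n(s)\le\hat c_n<0$.

**Lemma 6.2.** *The function $c_n$ is nonincreasing and locally Lipschitz, and*
$$\lim_{s\to-\infty}c_n(s)=\hat c_n=\lim_{s\to+\infty}c_{n+1}(s). \tag{18}$$
*Wherever it exists, $c_n'(s)$ lies between the minimum and the maximum of $-m^2/2$ on the set $K$ of critical points of $E_s$ at the level $c_n(s)$.*

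**Proof:** The sets $\{E_s\le0\}$ are bounded, uniformly for $s$ bounded from above. This gives the Lipschitz property, and monotonicity is clear.

*The first limit.* Let $s<0$, and let $A$ be almost optimal for $c_n(s)$. Then $|m|\le C|s|^{-1/2}$ on $A$. The odd map $y\mapsto y-m(y)e$ sends $A$ into $\mathrm{Ker}\,m$ and changes $E$ by at most $C|s|^{-1/2}$. For large $|s|$, $E$ stays negative on the image, which therefore avoids $0$. So $\hat c_n\le c_n(s)+C|s|^{-1/2}$.

*The second limit.* A compact symmetric set on which $m$ does not vanish has index at most $1$. By the neighbourhood property and subadditivity, $\mathrm i(A\cap\mathrm{Ker}\,m)\ge\mathrm i(A)-1$. So $c_{n+1}(s)\ge\hat c_n$.

Conversely, let $A\subset\mathrm{Ker}\,m$ satisfy $\mathrm i(A)\ge n$ and $\max_AE<\hat c_n+\eta$. Its suspension
$$\{(1-|t|)y+te\mid y\in A,\ |t|\le1\}$$
has index at least $n+1$. On this set, $E_s<\hat c_n+\eta$ when $s$ is large. This holds by continuity for small $|t|$, and because of the term $-st^2/2$ for the other values of $t$.

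*The derivative.* Put $c=c_n(s)$ and fix $\rho>0$. The quantitative deformation lemma [26, Lemma 3.1] provides $\eta>0$ and an odd continuous map $\Psi$ with three properties:

* $E_s\circ\Psi\le E_s$;
* $\|\Psi y-y\|_X\le\rho$ for all $y$;
* $E_s(\Psi y)\le c-\eta$ whenever $E_s(y)\le c+\eta$ and $\mathrm{dist}(y,K)\ge3\rho$.

For small $h\ne0$, choose $A$ with $\mathrm i(A)\ge n$ and $\max_AE_s\le c+h^2$. Each point of the bounded set $\Psi(A)$ is within $4\rho$ of $K$ or satisfies $E_s\le c-\eta$. Since $E_{s+h}=E_s-hm^2/2$, we get
$$c_n(s+h)\le c+h^2+\max_K(-hm^2/2)+C\rho|h|.$$
Divide by $h$, let $h\to0^\pm$, and then let $\rho\to0$. $\square$

### 6.2 The spiral and the number of solutions

**Theorem 6.1.** *Consider an interface with a single corner as in §3.3, under (8) and Assumptions 1 and 2. Let $\mu$ be given by (5).*

*i) There is $\varrho>0$ such that, for every large enough $t$, Problem (1) with $\varepsilon=a(t)\cos t$ has a real solution $v(t)$, where*
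$$a(t)=\varrho\,e^{-t/\mu}\big(1+O(e^{-t/(2\mu)})\big),\qquad\big\|v(t)-a(t)\,\mathrm{Re}(e^{it}u^0)\big\|\le C\,a(t)^{3/2}.$$

*ii) For every small $\varepsilon>0$, Problem (1) has at least $\frac{2\mu}\pi\ln\frac1\varepsilon-C$ real solutions. One of them satisfies $\|v\|\le C\varepsilon$.*

*iii) No branch, in the sense of Section 4, tends to zero in $L^2(\Omega)$ as $\varepsilon\to0$.*

**Proof of i):** Let $y$ be a critical point of $E_s$ at the level $c_n(s)$. Then $v=y+\varepsilon w_f$ solves (1) with $\varepsilon=s\,m(y)$. From $E_s'(y)y=0$ and from (17), we get
$$N(v)=-4c_n(s),\qquad z=m(y)\,q(s),\qquad\text{where }\ q(s)=s+i(1-Rs).$$
As $s$ decreases from $+\infty$ to $-\infty$, the point $q(s)$ runs along a line which avoids $0$. Since $(\arg q)'=-|q|^{-2}$, we can write
$$\arg q(s)=t_*+\tau(s),\qquad\tau(s)=\int_s^{+\infty}\frac{ds'}{|q(s')|^2},$$
with a constant $t_*$. The function $\tau$ maps $\mathbb R$ onto $(0,\pi)$.

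Define $\mathcal N(t)=-4c_n(s)$ for $t=t_*+n\pi+\tau(s)$. By (18), these pieces join into a single continuous, positive, nonincreasing function. It tends to $0$ as $t\to+\infty$, because $c_n(0)\to0$. So Proposition 5.1 applies to all our critical points when $t$ is large, and gives
$$m(y)^2=\frac{|z|^2}{|q(s)|^2}=\frac{\mathcal N}{\mu|q(s)|^2}\big(1+O(\mathcal N^{1/4})\big).$$
Lemma 6.2 now yields, almost everywhere,
$$\frac{d}{dt}\ln\mathcal N=-\frac2\mu\big(1+O(\mathcal N^{1/4})\big).$$
The function $\ln\mathcal N$ is continuous, and locally Lipschitz away from the junctions, so we may integrate. We first find that $\mathcal N$ decays exponentially, so that the error term is integrable. Integrating again, we obtain a constant $\varrho>0$ such that
$$\mathcal N(t)=\mu\varrho^2e^{-2t/\mu}\big(1+O(e^{-t/(2\mu)})\big). \tag{19}$$

The solution attached to $t$ has $z\in e^{it}\mathbb R\setminus\{0\}$. Replacing $(\varepsilon,v)$ by $(-\varepsilon,-v)$ if necessary, we have $z=a(t)e^{it}$ with $a(t)>0$. At the junctions $t\in t_*+\pi\mathbb Z$, we obtain such a solution by passing to the limit, thanks to Theorem 2.1 i). The estimates follow from (14) and (19).

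**Proof of ii):** Let $G(x)=x^2/(2\varepsilon)$ for $|x|\le\varepsilon$, and $G(x)=|x|-\varepsilon/2$ otherwise. Set
$$F^\pm=E\mp\varepsilon G(m),\qquad d_n^\pm=c_n[F^\pm].$$
Since $0\le\varepsilon G(x)\le(x^2+\varepsilon^2)/2$, we have
$$c_n(1)-\varepsilon^2/2\le d_n^\pm\le c_n(-1)+\varepsilon^2/2.$$
By (19), the numbers $|c_n(\pm1)|$ and $c_{n+1}(1)-c_n(-1)$ are comparable to $e^{-2\pi n/\mu}$. Fix $n_0$ and $\Lambda$ large, and consider the integers $n$ such that
$$n\ge n_0,\qquad e^{-2\pi n/\mu}\ge\Lambda\varepsilon^2. \tag{20}$$
There are $\frac\mu\pi\ln\frac1\varepsilon+O(1)$ of them. For each sign, the corresponding $d_n^\pm$ are distinct negative critical values, of size comparable to $e^{-2\pi n/\mu}$.

Let $y$ be a critical point at such a level $d$. Then $y+\varepsilon'w_f$ solves (1) with the amplitude $\varepsilon'=\pm\varepsilon G'(m(y))$, and $|\varepsilon'|\le\varepsilon$. Writing $N=N(y)$, we have $E(y)=\varepsilon'm(y)/2-N/4$. Hence
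$$|d+N/4|\le\tfrac32\,\varepsilon|m(y)|.$$
As $|m(y)|\le CN^{1/4}$, this shows that $N\le N_0$ if $n_0$ is large and $\varepsilon$ is small. Proposition 5.1 and (17) then give $|m(y)|\le CN^{1/2}$. So $N$ is comparable to $|d|$ when $\Lambda$ is large.

If we had $|m(y)|\le\varepsilon$, then (17) and (14) would give $N\le C\varepsilon^2$. This contradicts (20) for large $\Lambda$. Therefore $|m(y)|>\varepsilon$ and $|\varepsilon'|=\varepsilon$. Replacing $y$ by $-y$ if necessary, we obtain a solution with amplitude exactly $\varepsilon$, and with $\pm m(y)>0$.

The solutions obtained in this way are distinguished by the sign of $m(y)$ and by their level. This gives the count. For the largest $n$ in (20) we have $N\le C\varepsilon^2$, so $\|v\|\le C\varepsilon$ by (14).

**Proof of iii):** Suppose that a branch tends to zero in $L^2(\Omega)$. By Theorem 2.1 i) it tends to zero in $X$, so $J(0^+)=0$ and $|m|\le CN^{1/2}$ for small $\varepsilon$. The second relation in (12) then gives $N\le C(|J|+\varepsilon^2)$. The first one gives $|J'|\le C(|J|+\varepsilon^2)^{1/2}$.

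Hence $(J^2+\varepsilon^4)^{1/4}$ has a bounded derivative and vanishes at $0$. It follows that $J=O(\varepsilon^2)$ and $N=O(\varepsilon^2)$. By (14), $\|v_\varepsilon\|=O(\varepsilon)$. This contradicts Theorem 4.1, applied with $\zeta=\mathrm{Im}\,u^0$. $\square$

### 6.3 Conclusion

We can now say which solutions of the linear problem are selected by a weak Kerr effect. By Proposition 5.1, every $L^2$ limit of $v/\varepsilon$, along solutions with $\varepsilon\to0$, belongs to the line
$$\{\mathrm{Re}\,u^0+p\,\mathrm{Im}\,u^0\mid p\in\mathbb R\}.$$
Conversely, take $t=t_0+2\pi n$ in Theorem 6.1, with $|t_0|<\pi/2$. Then $v(t)/\varepsilon$ converges to the element with $p=-\tan t_0$. So the set of limits is exactly this line. Its elements are the solutions with $|c_+|=|c_-|$, which send no energy into the corner. The limiting absorption solution $u^0$ is never a limit, and no other solution is preferred: each one is reached along an asymptotically geometric sequence of amplitudes.

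For $t\in\pi/2+\pi\mathbb Z$, the theorem gives infinitely many solutions without any source. Their energies are asymptotically proportional to $-e^{-2\pi n/\mu}$. This ratio depends only on the angle and the contrast.

Some questions remain open. We have not proved that every small solution lies close to the spiral of Theorem 6.1; other spirals may exist. For this reason, Theorem 4.1 and Theorem 6.1 iii) concern Hölder continuous branches, and do not exclude less regular choices of solutions. The exact law is established for one corner only. Finally, we have not studied the dynamical stability of these states, or their fate under a small dissipation.
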